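\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\K}{\mathcal K}
\newcommand{\irr}{\mathrm{irr}}

\title[Analytic structures on the Kontsevich compactification]{Analytic structures on the Kontsevich compactification of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

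\begin{document}

\begin{abstract}
In 1992, M. Kontsevich used a topological compactification $\K_{g,n}$ of $\M_{g,n}$, obtained from the Deligne-Mumford compactification by forgetting the components that carry no marked point. S. Keel showed that for $g\geq 3$ the quotient map to $\K_{g,1}$ is not a morphism of schemes, and left open whether $\K_{g,1}$ is an algebraic space. We prove that it is not even a complex analytic space. More precisely, the complex structure of $\M_{g,n}$ extends to $\K_{g,n}$ if and only if $g\leq 1$, or $g=2$ and $n\leq 2$; in these cases $\K_{g,n}$ is projective. For $g\geq3$, there is no nonconstant holomorphic map from $\K_{g,n}$ to any complex space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix integers $g\geq0$ and $n\geq1$ with $2g-2+n>0$. We write $\M_{g,n}\subseteq\Mb_{g,n}$ for the coarse moduli spaces of smooth and of stable $n$-pointed complex curves of genus $g$. In his proof of Witten's conjecture \cite{Kon}, M. Kontsevich worked with a quotient
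\[
q:\Mb_{g,n}\longrightarrow\K_{g,n}.
\]
To pass to this quotient, one collapses each connected subcurve made of unmarked components to a point, and remembers only its genus (see Section \ref{quotient}). This is the compactification seen by Strebel differentials and ribbon graphs, and it is defined only as a topological space.

From the algebraic point of view, the same quotient is described by a line bundle. Let $\psi_i$ be the cotangent line at the $i$th marked point, and set $\psi:=\psi_1+\cdots+\psi_n$. This class is nef, and the curves on which it has degree $0$ are exactly those collapsed by $q$. In \cite{Loo}, E. Looijenga asked whether the quotient has an algebraic structure, and conjectured that it is projective. In \cite{Keel}, S. Keel proved that $\psi$ is semiample in positive characteristic, and disproved the conjecture over $\C$: for $g\geq3$ and $n=1$, the map $q$ is not a morphism of schemes. In the introduction to that paper he left open whether $\K_{g,1}$ is an algebraic space. The question of an algebraic structure on $\K_{g,n}$ is also recorded by D. Zvonkine in \cite[Section 4]{Zvo}.

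We answer Keel's question in the negative. We do so by deciding, for every $(g,n)$, the weaker question of whether $\K_{g,n}$ is a complex analytic space.

\subsection{The results}
In the terminology of \cite[Definition 0.4.1]{Keel}, a nef line bundle $L$ on a projective variety is \emph{endowed with a map} if some proper morphism to an algebraic space contracts exactly the subvarieties on which $L$ is not big. Such a morphism contracts a curve $B$ if and only if $L\cdot B=0$.

\begin{theoremA}
The following are equivalent.
\begin{enumerate}
\item The space $\K_{g,n}$ has the structure of a complex space for which $q$ is holomorphic on $\M_{g,n}$.
\item The class $\psi$ is endowed with a map.
\item The class $\psi$ is semiample, $\K_{g,n}$ is a normal projective variety, and $q$ is the associated morphism.
\item Either $g\leq1$, or $g=2$ and $n\leq2$.
\end{enumerate}
\end{theoremA}

When $n=1$, the class $\psi$ is the relative dualizing sheaf of the universal curve over $\Mb_g$. So for $g\geq3$ this sheaf is not endowed with a map. The failure is local: when (4) does not hold, $\K_{g,n}$ is not analytic near any point at which a subcurve of genus at least $2$ has been collapsed (Theorem \ref{local}). Nor can it be repaired by collapsing more.

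\begin{theoremB}
Let $g\geq3$. If $f$ is a holomorphic map from $\Mb_{g,n}$ to a complex space, and $f$ is constant on the fibers of $q$, then $f$ is constant.
\end{theoremB}

\begin{remark}
One can also collapse all components that miss a given nonempty subset of the marked points, as in \cite{Loo}. These spaces are quotients of $\K_{g,n}$, so Theorem B applies to them as well.
\end{remark}

The obstruction comes from the plumbing construction. Attach a point $x$ of a curve $C$ of genus at least $2$ to a point $y$ of a marked curve $D$. The map $q$ forgets $x$ and remembers $y$. When the node is opened, a change of local coordinate on $C$ displaces $y$, to first order in the plumbing parameter. A holomorphic function that depends on $y$ must compensate for this displacement, and in doing so it produces a holomorphic affine connection on $C$. There is no such connection.

\subsection{Outline}
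We define $\K_{g,n}$ in Section \ref{quotient}, build the plumbed family in Section \ref{plumbing}, and derive the obstruction in Section \ref{tail}. Section \ref{maps} proves Theorem B in three parts:
\begin{itemize}
\item the obstruction forces $f$ to contract some rational curves that $q$ does not contract,
\item this spreads through the genus $0$ strata until $f$ forgets the marked points, and
\item a holomorphic map on $\Mb_g$ that collapses the boundary is constant.
\end{itemize}
The projective cases are treated in Section \ref{low}, and Theorem A is assembled in Section \ref{main}. An appendix compares our family with Keel's.

\subsection*{Earlier work on $\K_{g,n}$}
In genus $0$, the quotient was constructed algebraically by M. Boggi \cite{Bog}. In genus $1$, a closely related modular compactification was studied by A. Polishchuk \cite{Pol}. D. Choi \cite{Choi} showed that in characteristic $0$ the individual classes $\psi_i$ are semiample exactly when $g\leq1$ or $(g,n)=(2,1)$; the last case is due to W. Rulla \cite{Rul}. Thus the implication (4)$\Rightarrow$(3) of Theorem A follows from known results, except for $(g,n)=(2,2)$. There neither $\psi_1$ nor $\psi_2$ is semiample, but we show that their sum is.

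Failure of semiampleness does not by itself exclude a contraction to an algebraic space or to a complex space. The contraction theorems of M. Artin \cite{Art} and A. Fujiki \cite{Fuj} require negativity of the normal bundle, and also that functions on the intended image lift to infinitesimal neighborhoods. It is this lifting that fails here. For a different compactification, coming from flat geometry, D. Chen and A. Wright \cite{CW} proved non-algebraicity.

\section{The Kontsevich quotient}\label{quotient}

Complex spaces are assumed to be reduced and Hausdorff. The space $\Mb_{g,n}$ is normal and projective. We use the classes $\psi_i$ and the boundary classes of the moduli stack, and regard them as $\Q$-line bundles on $\Mb_{g,n}$. A proper flat holomorphic family of stable curves over a complex space $T$ induces a holomorphic map $T\to\Mb_{g,n}$; see \cite{HK} or \cite{ACG}.

\begin{definition}
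Let $X$ be a stable pointed curve. An irreducible component of $X$ is \emph{marked} if it contains a marked point. A \emph{piece} of $X$ is a connected component of the union of the unmarked components. Let $X^\flat$ be obtained by collapsing each piece to a point, labeled with the arithmetic genus of the piece.

Two stable curves $X_1$ and $X_2$ are \emph{equivalent} if there is a homeomorphism $X_1^\flat\to X_2^\flat$ that respects the marked points and the labels, and is holomorphic on each component. The space $\K_{g,n}$ is the set of equivalence classes, with the quotient topology.
\end{definition}

Suppose that the pieces of $X$ have genera $h_j$ and meet the rest of $X$ in $k_j$ points. Then the class of $X$ is the image of $\prod_j\Mb_{h_j,k_j}$ under a gluing map. In particular, the classes are connected projective subvarieties.

\begin{example}\label{genus3}
Let $(E,p)$ be an elliptic curve, and attach to it a curve $C$ of genus $2$ by identifying $x\in C$ with $y\in E-\{p\}$. The corresponding point of $\K_{3,1}$ depends exactly on $(E,p,y)$, so these points form a copy of the surface $\M_{1,2}$. We will see that a holomorphic function on an open subset of $\K_{3,1}$ is locally independent of $y$ along this surface.
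\end{example}

\begin{definition}
The space $\K_{g,n}$ is \emph{analytic at a point} if the point has an open neighborhood $V$ with the structure of a complex space, inducing its topology, for which $q:q^{-1}(V)\to V$ is holomorphic.
\end{definition}

It is enough to ask that $q$ be holomorphic on $q^{-1}(V)\cap\M_{g,n}$. Indeed $q$ is continuous and $\Mb_{g,n}$ is normal, so the Riemann extension theorem applies.

The next lemma is well known (see \cite{Loo}, \cite{Keel}).

\begin{lemma}\label{null}
Let $B\subseteq\Mb_{g,n}$ be an irreducible complete curve. Then $\psi_i\cdot B\geq0$. Equality holds if and only if the normalization of the component carrying $p_i$, with its special points, has constant moduli along an open dense subset of $B$. Moreover, $\psi\cdot B=0$ if and only if $B$ lies in a fiber of $q$.
\end{lemma}

\begin{proof}
Pass to a smooth finite cover of $B$ carrying a family that is glued from families of stable pointed curves with smooth general fiber. Let $S$ be the total space of the one containing $p_i$, and let $\sigma_1,\ldots,\sigma_k$ be its sections, with $\sigma_1$ corresponding to $p_i$. The degree of $\psi_i$ is $-\sigma_1^2$. This vanishes if the family has constant moduli.

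Otherwise, let $L$ be the relative dualizing sheaf twisted by $\sum\sigma_j$. Then $L^2$ is the degree of $\kappa_1$, which is positive because $\kappa_1$ is ample \cite{Cor}. Since $L\cdot\sigma_1=0$ and $\sigma_1$ is not numerically trivial, the Hodge index theorem gives $\sigma_1^2<0$.

If $\psi\cdot B=0$, all marked components have constant moduli. So the general points of $B$ are equivalent, and $B$ lies in a class because classes are closed. Conversely, each $\psi_i$ is trivial on the product $\prod_j\Mb_{h_j,k_j}$ that parametrizes a class.
\end{proof}

We will use two standard facts about a holomorphic map $f:Y\to Z$ of complex spaces. If $Y$ is irreducible and $f$ is constant on a nonempty open set, then $f$ is constant. If $\pi:Y\to T$ is proper with $\pi_*\mathcal O_Y=\mathcal O_T$, and $f$ is constant on its fibers, then $f$ factors holomorphically through $\pi$. We also need the usual rigidity lemma.

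\begin{lemma}\label{rigid}
Let $\pi:Y\to T$ be a proper, open, surjective holomorphic map with connected fibers, where $T$ is connected. If a holomorphic map $f:Y\to Z$ is constant on one fiber of $\pi$, then it is constant on each fiber.
\end{lemma}

\begin{proof}
Consider the set of $t\in T$ such that $f$ is constant on $\pi^{-1}(t)$. It is closed because $\pi$ is open and $Z$ is Hausdorff. It is open because nearby fibers are compact, connected, and mapped into a part of $Z$ that embeds in some $\C^N$.
\end{proof}

\section{Plumbing a tail}\label{plumbing}

\subsection{The two sides}
Let $C$ be a compact Riemann surface of genus $h\geq2$. Write $C=\HH/G$, where $G\subset\mathrm{PSL}(2,\mathbb R)$, and let $\varpi:\HH\to C$ be the projection. Let $(D,p_1,\ldots,p_n,y_0)$ be a stable curve of genus $g-h$, which may have nodes. Choose a coordinate $w$ on $D$, centered at $y_0$, which identifies a neighborhood of $y_0$ containing no node and no $p_i$ with the disk $|w|<3$.

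For $x\in C$ and $y$ in this disk, let $X(x,y)\in\Mb_{g,n}$ be the curve obtained by identifying $x$ with $y$. We call $C$ its \emph{tail}. The class of $X(x,y)$ in $\K_{g,n}$ does not depend on $x$.

\subsection{The family}
Let $a\in\HH$, and choose $r>0$ so that the disk $|z-a|<2r$ lies in $\HH$ and $\varpi$ is injective on it. For $|b|<1/2$ and $|t|<r/2$, remove from $C$ the image of the disk $|z-a|\leq r/2$, and remove from $D$ the disk $|w-b|\leq2$. Insert the curve
\[
\{(\zeta,\upsilon)\in\C^2\ :\ \zeta\upsilon=t,\ |\zeta|<r,\ |\upsilon|<5/2\},
\]
gluing by $z=a+\zeta$ where $|\zeta|>r/2$, and by $w=b+\upsilon$ where $|\upsilon|>2$. Call the resulting stable curve $P(a,b,t)$. Locally in $(a,b,t)$ these curves form a proper flat holomorphic family, and
\[
P(a,b,0)=X(\varpi(a),b).
\]

For $t\neq0$ there is another description. Consider the M\"obius transformation
\[
\mu_{a,b,t}(w):=a+\frac{t}{w-b},
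\]
and the closed disk $\Omega:=\{|w|\geq1\}\cup\{\infty\}$ in the Riemann sphere. Since $\mu_{a,b,t}(\Omega)$ lies in the disk $|z-a|<r$, the map $\varpi\circ\mu_{a,b,t}$ embeds $\Omega$ in $C$. The circle $|w|=1$ lies in the inserted annulus. Cutting along it shows that $P(a,b,t)$ is obtained as follows: remove the disk $|w|<1$ from $D$, remove the interior of $\varpi(\mu_{a,b,t}(\Omega))$ from $C$, and glue the boundaries by $\varpi\circ\mu_{a,b,t}$.

Thus for $t\ne0$ the curve depends only on the map $\varpi\circ\mu_{a,b,t}:\Omega\to C$. In particular it does not depend on $r$, and we obtain a holomorphic map $P$ to $\Mb_{g,n}$, defined on a neighborhood of $\HH\times\{|b|<1/2\}\times\{0\}$.

\subsection{The action of $G$}
As in Kleinian versions of plumbing \cite{Kra}, all coordinate changes are M\"obius transformations. This makes the following identity exact.

\begin{proposition}\label{equivariance}
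Let $\gamma\in G$, $a\in\HH$ and $|b|<1/2$. For all sufficiently small $t$,
\[
P(a,b,t)=P\Bigl(\gamma(a),\ b+\frac{\gamma''(a)}{2\gamma'(a)}\,t,\ \gamma'(a)\,t\Bigr).
\]
\end{proposition}

\begin{proof}
This is clear for $t=0$. Set $k:=\gamma''(a)/(2\gamma'(a))$. Since $\gamma$ is a M\"obius transformation,
\[
\gamma(a+\zeta)=\gamma(a)+\frac{\gamma'(a)\,\zeta}{1-k\zeta}.
\]
Substituting $\zeta=t/(w-b)$ gives
\[
\gamma\circ\mu_{a,b,t}(w)=\gamma(a)+\frac{\gamma'(a)\,t}{w-b-kt}=\mu_{\gamma(a),\,b+kt,\,\gamma'(a)t}(w).
\]
As $\varpi\circ\gamma=\varpi$, the two sets of parameters define the same map $\Omega\to C$.
\end{proof}

\section{Functions near a tail}\label{tail}

We keep the notation of Section \ref{plumbing}.

\begin{theorem}\label{tailthm}
Let $U\subseteq\Mb_{g,n}$ be an open set containing $X(x,y_0)$ for all $x\in C$, and let $\varphi$ be a holomorphic function on $U$. Then $\varphi(X(x,y))$ is constant for $x\in C$ and $y$ near $y_0$.
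\end{theorem}

\begin{proof}
Since $C$ is compact, there is a disk $B\subseteq\{|b|<1/2\}$ around $0$ such that $X(x,b)\in U$ for all $(x,b)\in C\times B$. The function $\varphi\circ P$ is holomorphic near $\HH\times B\times\{0\}$. Expand it as
\[
\varphi(P(a,b,t))=\Phi_0(b)+t\,\Phi_1(a,b)+O(t^2).
\]
The first term does not depend on $a$, because for fixed $b$ it is a holomorphic function on $C$. The function $\Phi_1$ is holomorphic on $\HH\times B$. Comparing coefficients of $t$ in Proposition \ref{equivariance} gives
\begin{equation}\label{cocycle}
\Phi_1(a,b)=\gamma'(a)\,\Phi_1(\gamma(a),b)+\Phi_0'(b)\,\frac{\gamma''(a)}{2\gamma'(a)}\qquad\text{for all }\gamma\in G.
\end{equation}

The hyperbolic density $\rho(a)=1/\operatorname{Im}a$ satisfies $\rho(a)=\rho(\gamma(a))|\gamma'(a)|$. So the smooth function $u:=\partial(\log\rho)/\partial a=-1/(a-\bar a)$ satisfies
\begin{equation}\label{metric}
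u(a)=\gamma'(a)\,u(\gamma(a))+\frac{\gamma''(a)}{2\gamma'(a)}.
\end{equation}
Fix $b\in B$. By Equations \eqref{cocycle} and \eqref{metric}, the form
\[
\theta:=\bigl(\Phi_1(a,b)-\Phi_0'(b)\,u(a)\bigr)\,da
\]
is $G$-invariant, and so defines a smooth $1$-form on $C$. Since $\Phi_1$ is holomorphic and $\partial u/\partial\bar a=\rho^2/4$, we have
\[
d\theta=-\frac i2\,\Phi_0'(b)\,dA,
\]
where $dA$ is the hyperbolic area form. By Stokes' theorem, $\Phi_0'(b)\operatorname{Area}(C)=0$. Thus $\Phi_0$ is constant.
\end{proof}

\begin{example}
The hypothesis $h\geq2$ is essential. If $C$ is a torus, the deck transformations are translations, and the displacement in Proposition \ref{equivariance} vanishes. The conclusion then fails: by Theorem A, the space $\K_{1,n}$ is projective, and for $n\geq3$ it remembers where an elliptic tail is attached.
\end{example}

\begin{corollary}\label{slide}
Let $U$ be as in Theorem \ref{tailthm}, and let $f$ be a holomorphic map from $U$ to a complex space. If $f(X(x,y_0))$ does not depend on $x$, then $f(X(x,y))$ is constant for $x\in C$ and $y$ near $y_0$.
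\end{corollary}

\begin{proof}
Embed a neighborhood of the point $f(X(x,y_0))$ in $\C^N$, replace $U$ by its inverse image, and apply Theorem \ref{tailthm} to the coordinates of $f$.
\end{proof}

\begin{theorem}\label{local}
Suppose that $g\geq3$, or that $g=2$ and $n\geq3$. If a curve $X\in\Mb_{g,n}$ has a piece of genus at least $2$, then $\K_{g,n}$ is not analytic at $q(X)$.
\end{theorem}

\begin{proof}
Let $\Delta\subset\Mb_{g,n}$ be the image of $\Mb_{2,1}\times\Mb_{g-2,n+1}$. The class of $X$ meets $\Delta$. Indeed, if the piece has genus $h\geq2$ and $k$ points of attachment, then either $(h,k)=(2,1)$, or we may replace the piece by a curve in the image of $\Mb_{2,1}\times\Mb_{h-2,k+1}$.

Suppose that $V$ is an analytic neighborhood of $q(X)$. The open set $q^{-1}(V)$ meets $\Delta$, so it contains a curve $X(x_0,y_0)$ with $C$ and $D$ smooth and $h=2$. Being a union of classes, it contains $X(x,y_0)$ for all $x\in C$. Corollary \ref{slide}, applied to $q$, shows that $q(X(x,y))$ is constant for $y$ near $y_0$.

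On the other hand, $q(X(x,y))$ determines the isomorphism class of $(D,p_1,\ldots,p_n,y)$. Our hypothesis says that $2(g-2)-2+n>0$, so $(D,p_1,\ldots,p_n)$ has finitely many automorphisms. Hence only finitely many $y$ give the same class, which is a contradiction.
\end{proof}

\begin{corollary}\label{notEWM}
Suppose that $g\geq3$, or that $g=2$ and $n\geq3$. If $a_1,\ldots,a_n$ are nonnegative integers, not all zero, then $\sum a_i\psi_i$ is not endowed with a map.
\end{corollary}

\begin{proof}
Take $C$ and $D$ smooth, with $h=2$. Letting $x$ vary in $C$ gives a complete curve $B_C\subset\Mb_{g,n}$, and letting $y$ vary in $D$ gives a complete curve $B_D$. By Lemma \ref{null}, $\psi_i\cdot B_C=0$ and $\psi_i\cdot B_D>0$ for every $i$. A morphism to a separated algebraic space induces a holomorphic map of complex spaces. By Corollary \ref{slide}, if it contracts $B_C$, then it contracts $B_D$.
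\end{proof}

\begin{remark}
Outside the cases listed in Theorem A(4), we make no claim about the local structure of $\K_{g,n}$ at points where every piece has genus $0$ or $1$.
\end{remark}

\section{Holomorphic maps that factor through $\K_{g,n}$}\label{maps}

In this section $g\geq3$, and $f:\Mb_{g,n}\to Z$ is holomorphic and constant on the fibers of $q$. By Lemma \ref{null}, $f$ contracts every curve on which $\psi$ has degree $0$. For projective $Z$ one could argue with numerical relations among one-dimensional strata, as in \cite{GKM}. Since $Z$ need not carry an ample class, we use rigidity instead.

\subsection{Part one: null partitions}
Let $I:=\{1,\ldots,n\}$, let $J$ be a set of $2g$ further labels grouped into $g$ pairs, and set $L:=I\sqcup J$. Gluing the two points of each pair defines a morphism $\Mb_{0,L}\to\Mb_{g,n}$. Let $F$ be its composition with $f$.

Let $\Pi$ be a partition of $L$ into at least three blocks. For each block $A$ with $|A|\geq2$, fix a stable rational curve marked by $A$ and one more point. Attaching these curves to a varying curve marked by the blocks defines an embedding $\Mb_{0,\Pi}\to\Mb_{0,L}$, whose image we call a \emph{slice} for $\Pi$. The slices are parametrized by a connected variety. So by Lemma \ref{rigid}, $F$ is constant on one slice if and only if it is constant on each of them. In that case we say that $\Pi$ is \emph{null}.

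A coarsening of a null partition is null, since one of its slices lies in a slice of the original partition. Call a block \emph{visible} if it is $\{i\}$ for some $i\in I$. The pullback of $\psi$ to a slice is the sum of the cotangent classes at the visible blocks.

\begin{lemma}\label{tailnull}
A partition into four blocks is null if one block is the union of two of the pairs in $J$.
\end{lemma}

\begin{proof}
After gluing, that block gives an unmarked curve of arithmetic genus $2$. It is attached to the rest at a single point $y$, and the slice is obtained by moving $y$ along a rational component. Replacing this curve by a smooth pointed curve $(C,x)$ of genus $2$ does not change the class in $\K_{g,n}$, whatever $x$ is. By Corollary \ref{slide}, $F$ is constant on an open subset of the slice, and hence on the slice.
\end{proof}

\begin{lemma}\label{kapranov}
Suppose that $\{i\}$ is the only visible block of $\Pi$. If some coarsening of $\Pi$ into four blocks, one of which is $\{i\}$, is null, then $\Pi$ is null.
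\end{lemma}

\begin{proof}
By M. Kapranov's theorem \cite{Kap}, the linear system $|\psi_i|$ defines a birational morphism $\Mb_{0,\Pi}\to\PP^m$, where $m=|\Pi|-3$. Its fibers are connected, and $F$ contracts every curve in them. So $F$ induces a holomorphic map $\overline F:\PP^m\to Z$.

A slice for the coarsening has $\psi_i$-degree $1$, so $\overline F$ is constant on a line. Fix a point of this line. By Lemma \ref{rigid}, $\overline F$ is constant on every line through that point, and so it is constant.
\end{proof}

\subsection{Part two: forgetting the marked points}

\begin{lemma}\label{one}
A partition $\{\{i\},A_1,A_2,A_3\}$, where $i\in I$ and each $A_k$ meets $J$, is null.
\end{lemma}

\begin{proof}
For a map $\alpha:I-\{i\}\to J$, let $\Pi_\alpha$ be the partition with blocks $\{i\}$ and $\{v\}\cup\alpha^{-1}(v)$ for $v\in J$. The given partition is a coarsening of some $\Pi_\alpha$, so it suffices to show that all the $\Pi_\alpha$ are null.

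First choose $v_0\in J$, and let $\alpha$ send everything to $v_0$. Since $g\geq3$, there are two pairs not containing $v_0$; let $T$ be their union. The partition with blocks
\[
\{i\},\qquad T,\qquad \{v_0\}\cup(I-\{i\}),\qquad J-(T\cup\{v_0\})
\]
is a coarsening of $\Pi_\alpha$, and it is null by Lemma \ref{tailnull}. By Lemma \ref{kapranov}, $\Pi_\alpha$ is null.

Now suppose that $\alpha$ and $\alpha'$ differ only at $j$. Merging the blocks of $\alpha(j)$ and $\alpha'(j)$ gives a common coarsening of $\Pi_\alpha$ and $\Pi_{\alpha'}$. It can be coarsened further to four blocks, keeping $\{i\}$. By Lemma \ref{kapranov}, if $\Pi_\alpha$ is null then so is $\Pi_{\alpha'}$. Any two maps $\alpha$ are connected by such changes.
\end{proof}

\begin{lemma}\label{two}
A partition $\{\{i\},\{j\},A,B\}$, where $i,j\in I$ and both $A$ and $B$ meet $J$, is null.
\end{lemma}

\begin{proof}
We may assume that $B$ contains at least two elements of $J$. Write $B=B'\sqcup B''$, with both parts meeting $J$, and consider a slice $\Mb_{0,5}$ for the blocks $\{i\},\{j\},A,B',B''$. Let $E_1$, $E_2$, $E_3$ be the boundary curves obtained by merging $\{i\}$ with $A$, $\{j\}$ with $B'$, and $\{i\}$ with $B''$, respectively. By Lemma \ref{one}, $F$ is constant on each of them.

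The map $\Mb_{0,5}\to\Mb_{0,4}$ that forgets $B''$ has $E_1\cup E_2$ as a fiber and $E_3$ as a section. By Lemma \ref{rigid}, $F$ is constant on every fiber, and hence on $\Mb_{0,5}$. The given partition is a coarsening of this null partition.
\end{proof}

\begin{proposition}\label{forget}
For each $i$, the map $f$ is constant on the fibers of the map $\pi_i:\Mb_{g,n}\to\Mb_{g,n-1}$ that forgets $p_i$.
\end{proposition}

\begin{proof}
List the elements of $L-\{i\}$ as $\ell_1,\ldots,\ell_m$, with $\ell_1,\ell_m\in J$. Let $R$ be the chain of $m-2$ three-pointed spheres that carries these labels in order. The fiber of $\Mb_{0,L}\to\Mb_{0,L-\{i\}}$ above $R$ is a copy of $R$. Its components are slices for the partitions
\[
\{i\},\qquad\{\ell_1,\ldots,\ell_{k-1}\},\qquad\{\ell_k\},\qquad\{\ell_{k+1},\ldots,\ell_m\},
\]
where $2\leq k\leq m-1$. Each of these is null, by Lemma \ref{one} if $\ell_k\in J$ and by Lemma \ref{two} if $\ell_k\in I$. So $F$ is constant on this fiber.

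Under gluing, this fiber maps onto a fiber of $\pi_i$. The map $\pi_i$ is open, being locally the quotient of a flat family by a finite group. The result follows from Lemma \ref{rigid}.
\end{proof}

\subsection{Part three: collapsing the boundary}
Write $\Delta=\Delta_0\cup\cdots\cup\Delta_{\lfloor g/2\rfloor}$ for the boundary of $\Mb_g$, where $\Delta_0$ is the closure of the locus of irreducible nodal curves. It is connected.

\begin{lemma}\label{boundary}
Let $g\geq3$. A holomorphic function on a connected neighborhood of $\Delta$ that vanishes on $\Delta$ is identically zero.
\end{lemma}

\begin{proof}
We test against a power of a cotangent class, as R. Pandharipande does in \cite{Pan}. Work on the moduli stacks. If $\varphi$ is such a function and $\varphi\neq0$, then
\[
\operatorname{div}\varphi=\sum_k a_k\delta_k+R,
\]
where all $a_k>0$, and $R$ is effective and contains no component of $\Delta$.

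Set $h:=g-1$, and let $\eta:\Mb_{h,2}\to\Mb_g$ be the gluing map, whose image is $\Delta_0$. Then $\eta^*R$ is an effective divisor of class $-\sum a_k\eta^*\delta_k$. For $k>0$ the divisor $\eta^*\delta_k$ is effective. By \cite[Chapter XVII]{ACG},
\[
\eta^*\delta_0=\delta_{\irr}-\psi_1-\psi_2+(\text{an effective boundary divisor}).
\]
Since $\psi_1$ is nef and $\dim\Mb_{h,2}=3h-1$, it follows that
\begin{equation}\label{ineq}
0\leq\eta^*R\cdot\psi_1^{3h-2}\leq-a_0\,(\delta_{\irr}-\psi_1-\psi_2)\cdot\psi_1^{3h-2}.
\end{equation}

By the Witten-Kontsevich theorem \cite{Wit}, \cite{Kon}, the integral of $\psi_1^{3h-2}$ over $\Mb_{h,1}$ is $c_h:=1/(24^h\,h!)$. The string and dilaton equations then give, on $\Mb_{h,2}$,
\[
\psi_1^{3h-1}=c_h,\qquad\psi_2\cdot\psi_1^{3h-2}=(2h-1)\,c_h,
\]
and
\[
\delta_{\irr}\cdot\psi_1^{3h-2}=\frac12\int_{\Mb_{h-1,4}}\psi_1^{3h-2}=\frac12\,c_{h-1}=12h\,c_h.
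\]
So the right side of \eqref{ineq} equals $-10h\,c_h\,a_0<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $n\geq2$. By Proposition \ref{forget}, the value of $f$ at a smooth curve $(X,p_1,\ldots,p_n)$ depends only on $X$. By continuity, it equals the value at the curve obtained by attaching to $X$ a fixed sphere carrying all the marked points. As $X$ varies, these curves are all equivalent. So $f$ is constant.

Now suppose that $n=1$. By Proposition \ref{forget}, $f=f'\circ\pi_1$ for a holomorphic map $f':\Mb_g\to Z$. Given a curve in $\Delta_k$ with exactly one node, insert at the node a sphere carrying the marked point. For fixed $k$, the resulting curves are all equivalent. So $f'$ is constant on each $\Delta_k$, and hence on $\Delta$.

Embed a neighborhood of the point $f'(\Delta)$ in $\C^N$, with this point at the origin. By Lemma \ref{boundary}, $f'$ is constant near $\Delta$. Therefore $f'$ and $f$ are constant.
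\end{proof}

\section{Low genus}\label{low}

\begin{proposition}\label{semiample}
If $g\leq1$, or if $g=2$ and $n\leq2$, then $\psi$ is semiample.
\end{proposition}

Only Step 3 below is new. Steps 1 and 2 reprove results of \cite{Choi} and \cite{Rul}, and the reduction by forgetful maps is the one used in \cite{Choi}.

\begin{proof}
Let $\pi$ be a map that forgets some marked points other than $p_i$. Then $\psi_i-\pi^*\psi_i$ is effective, and it is supported where the component carrying $p_i$ is contracted. Suppose that this component of $X$ is not contracted. Then a section of $m\psi_i$ that does not vanish at $\pi(X)$ gives one that does not vanish at $X$.

\medskip
\noindent{\bf Step 1. Genus $0$ and $1$.}
In genus $0$, each $\psi_i$ is globally generated \cite{Kap}. In genus $1$, we show that $\psi_1$ is semiample. Let $X\in\Mb_{1,n}$. If $p_1$ lies on the minimal subcurve of arithmetic genus $1$, forget all other points; the class $\psi_1$ is ample on $\Mb_{1,1}$.

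Otherwise $p_1$ lies on a rational component outside that subcurve. We can keep one more marked point so that this component survives, and then the image of $X$ lies in the divisor $\Delta'\subset\Mb_{1,2}$ where the two points collide. Consider the section $\wp(z_1-z_2)\,dz_1^2$ of $2\psi_1$, where $\wp$ is the Weierstrass function. It is regular at all irreducible curves, smooth or nodal. Along $\Delta'$ a frame for $\psi_1$ is $dz_1/(z_1-z_2)$, so the section is regular and nonzero there. The remaining locus has codimension $2$, so the section extends over it.

\medskip
\noindent{\bf Step 2. The space $\Mb_{2,1}$.}
Over a finite cover $B$ of $\Mb_{0,6}$ there is a family of admissible double covers $\mathcal C\to\mathcal P$ \cite{HM}, branched along the six sections $e_1,\ldots,e_6$ of $\mathcal P\to B$. Stabilization gives a surjection $\mathcal C\to\Mb_{2,1}$. It contracts only rational bridges in the fibers, so $\psi$ pulls back to $\omega_{\mathcal C/B}$. The square of this bundle is the pullback of
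\[
N:=\omega_{\mathcal P/B}^{\otimes2}(e_1+\cdots+e_6).
\]
Semiampleness descends along surjective morphisms onto normal projective varieties \cite[Theorem 1.20]{Fujita}. So it suffices to show that $N$ is globally generated.

Let $\omega_{ij}$ be the section of $\omega_{\mathcal P/B}(e_i+e_j)$ with residues $1$ and $-1$. For distinct $i,j,k,l$, the product $\omega_{ij}\omega_{kl}$ is a section of $N$. At a node of a fiber, it is nonzero if the node separates $e_i$ from $e_j$ and $e_k$ from $e_l$. This can be arranged, since each side contains at least two of the sections.

Now let $x$ be a smooth point of a fiber. The special points of its component divide the six indices into at least three groups. Choose three indices from different groups, including $m$ if $x=e_m$, and choose any fourth index. These four can be arranged in two pairs, each joining different groups. The corresponding product is nonzero at $x$.

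\medskip
\noindent{\bf Step 3. The space $\Mb_{2,2}$.}
Let $\Delta'$ be the divisor where $p_1$ and $p_2$ collide. By Step 2 and the remark on forgetful maps, the stable base locus of $\psi=\psi_1+\psi_2$ lies in $\Delta'$. The class $\psi$ is trivial on $\Delta'\cong\Mb_{2,1}$. So it suffices to find a section of a multiple of $\psi$ that is nonzero at one point of $\Delta'$.

Write a smooth curve of genus $2$ as $y^2=\alpha(x)\beta(x)$, where $\alpha$ and $\beta$ are cubics, and write $p_i=(x_i,y_i)$. Set
\[
s:=\frac{\alpha(x_1)\beta(x_2)+\alpha(x_2)\beta(x_1)+2y_1y_2}{4y_1y_2}\cdot\frac{dx_1\,dx_2}{(x_1-x_2)^2}.
\]
This is the square of a Szeg\H{o} kernel \cite{Fay}, but we need only the formula. Both factors are invariant under M\"obius changes of $x$ and under rescaling of $\alpha$ and $\beta$. So $s$ depends only on the division of the six branch points into two triples.

The forms $dx_i/y_i$ are regular. The numerator is the square of $\sqrt{\alpha(x_1)\beta(x_2)}+\sqrt{\alpha(x_2)\beta(x_1)}$, where the product of the two roots is $y_1y_2$. Hence it vanishes to order two along $x_1=x_2$, $y_1=-y_2$. Therefore $s$ is regular when $p_1\neq p_2$, and the first factor tends to $1$ as $p_2\to p_1$.

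Let $\sigma$ be the product of the forms $s$ over the ten divisions into triples. It is a rational section of $10\psi$, regular on $\M_{2,2}$. To see that it is regular on $\Mb_{2,2}$, it suffices to bound it along one arc through a general point of each of the four boundary divisors.

\begin{itemize}
\item Along $\Delta'$, a frame for $\psi$ is $dx_1dx_2/(x_1-x_2)^2$. In this frame $\sigma$ tends to $1$.
\item To reach a general irreducible nodal curve, let two branch points collide, keeping $x_1$ and $x_2$ fixed and general. Each $s$ is bounded in the frame $dx_1dx_2$.
\item To reach a general curve with an unmarked elliptic tail, take branch points $\epsilon a_1,\epsilon a_2,\epsilon a_3,b_1,b_2,b_3$ with $\epsilon\to0$, keeping $x_1$ and $x_2$ fixed and general. Again each $s$ is bounded.
\item To reach a general union of two elliptic curves with one marked point on each, take the same branch points and set $x_1=\epsilon\xi$. The frame is now $d\xi\,dx_2$. Since $y_1$ has order $\epsilon^{3/2}$, each $s$ is its numerator times $O(|\epsilon|^{-1/2})$. For the nine divisions that separate the three small branch points, the numerator is $O(|\epsilon|)$. For the tenth it is $O(1)$. So $\sigma=O(|\epsilon|^{9/2-1/2})$.
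\end{itemize}
Thus $\sigma$ is a regular section of $10\psi$ that does not vanish on $\Delta'$.
\end{proof}

\section{The main theorem}\label{main}

\begin{proof}[Proof of Theorem A]
Clearly (3) implies (1) and (2).

Suppose that (4) fails, so that $g\geq3$, or $g=2$ and $n\geq3$. Then $\Mb_{g,n}$ contains curves with an unmarked tail of genus $2$. Theorem \ref{local} shows that (1) fails, and Corollary \ref{notEWM} shows that (2) fails.

Finally, suppose that (4) holds. By Proposition \ref{semiample}, a sufficiently divisible multiple of $\psi$ defines a morphism with connected fibers from $\Mb_{g,n}$ onto a normal projective variety $Y$. It contracts exactly the curves of $\psi$-degree $0$. Any two points of a connected projective variety are joined by a chain of irreducible curves. So by Lemma \ref{null}, the fibers of this morphism are the fibers of $q$. The induced map $\K_{g,n}\to Y$ is a continuous bijection from a compact space to a Hausdorff space, and hence a homeomorphism. This proves (3).
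\end{proof}

\section*{Appendix: Keel's surface}

We indicate how our argument relates to \cite[Section 3]{Keel}. Let $C$ have genus $g-1\geq2$. Mark one point of $C$, and attach a fixed elliptic tail at another. This gives a map $C\times C\to\Mb_{g,1}$, and $\psi$ pulls back to the canonical bundle of one factor twisted by the diagonal. Keel shows that this bundle is not semiample in characteristic $0$.

The diagonal has negative self-intersection, so it can be contracted analytically; in fact Keel contracts it projectively, using a different bundle. His surface therefore gives no obstruction to an analytic structure on $\K_{g,1}$. Along the diagonal, $C$ is an unmarked tail attached to a sphere with only three special points, so the point of attachment on the sphere has no moduli.

Our family has one more parameter, the point $y$, which moves on a marked component that is stable without it. The obstruction is the derivative in this direction, multiplied by the area of $C$, which is $2\pi$ times the degree of its canonical bundle. In characteristic $p$, the derivative of a $p$th power vanishes, so one does not expect such an obstruction. This is consistent with Keel's theorem that $\psi$ is semiample there.

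\end{document}
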